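# A short proof of the Chebyshev formula for twisted cosecant sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgenson, Karlsson and Smajlović expressed the generating function of the shifted, twisted cosecant power sums as a quotient of Chebyshev polynomials. Their proof uses the heat kernel on the discrete circle. We prove the full theorem by averaging one finite identity over $m$ equally spaced angles. The only ingredients are the Chebyshev recurrence and geometric series.

## 1. The theorem

Let $T_n$ and $U_n$ be the Chebyshev polynomials, defined by
$$T_n(\cos t)=\cos nt,\qquad U_n(\cos t)=\frac{\sin (n+1)t}{\sin t}.$$
Thus $U_{-1}=0$ and $U_0=1$, and the addition formula for the sine gives
$$
xU_n-\tfrac12(U_{n-1}+U_{n+1})=0,\qquad xU_n-U_{n-1}=T_{n+1}\qquad(n\ge 0).\tag{1}
$$

Fix integers $m\ge2$ and $r$, and put $\zeta=e^{2\pi i/m}$. Let $\ell\in\{0,\dots,m-1\}$ satisfy $\ell\equiv r \pmod m$. For $n\ge1$ and $\beta\notin\mathbb Z$, define
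$$
C_{m,r}(\beta,n)=\frac1m\sum_{j=0}^{m-1}\zeta^{rj}\csc^{2n}\frac{\pi(j+\beta)}m,
\qquad
C_{m,r}(n)=\frac1m\sum_{j=1}^{m-1}\zeta^{rj}\csc^{2n}\frac{\pi j}m .
$$

The following is the main theorem of [JKS] (Theorem 1 there). In [JKS] the shift $\beta$ is real; here it may be complex.

**Theorem.** *The series*
$$
f_{m,r}(s,\beta)=\sum_{n\ge0}C_{m,r}(\beta,n+1)s^n,\qquad f_{m,r}(s)=\sum_{n\ge0}C_{m,r}(n+1)s^n
$$
*converge absolutely and uniformly for $|s|$ sufficiently small. They continue meromorphically to $\mathbb C$, and*
$$
f_{m,r}(s,\beta)=2e^{-2\pi i\beta\ell/m}\,\frac{U_{m-\ell-1}(1-2s)+e^{2\pi i\beta}U_{\ell-1}(1-2s)}{T_m(1-2s)-\cos2\pi\beta},\tag{2}
$$
$$
f_{m,r}(s)=2\,\frac{U_{m-\ell-1}(1-2s)+U_{\ell-1}(1-2s)}{T_m(1-2s)-1}+\frac1{ms}.\tag{3}
$$

### Previous work

The proof in [JKS] computes the resolvent of the twisted Laplacian on the $m$-cycle in two ways. It is the only proof of the full statement that I know in the literature. Special cases and closely related formulas have been obtained by several methods.

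- Chu and Marini [CM] and Wang and Zheng [WZ] found the generating functions of the untwisted and alternating sums by partial fractions. Chen [C] also used generating functions for untwisted sums.
- Wu [W] evaluated the sum in (5) below for $\beta=0$, in hyperbolic form.
- For $\beta=0$, the Chebyshev quotient is known as the Green function of a cycle, that is, the inverse of a tridiagonal circulant matrix. See [CEGJM] and the references there.
- Dowker [D] obtained Chebyshev formulas for Green functions of the cycle, including the antiperiodic one, from the heat kernel.
- More recently, Liu and Xin [LX] evaluated the individual twisted sums through partial fractions and constant terms of iterated Laurent series.

### What is new

The contribution of this note is the proof in Section 2. It treats every twist and every shift, including $\beta=0$, in one finite computation, and it uses none of the results above.

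The proof starts from a known identity, (4) below, which expands the divided difference of $T_m$. I recall this identity from the literature on Chebyshev approximation and quadrature [E, HT], and have not traced its first appearance. At $x=1$ it is Fejér's kernel identity. We prove it in full. The observation that I have not seen elsewhere is that a single average of (4) gives the theorem.

## 2. The proof

**Step 1: a finite identity.** For all complex $x$ and $\theta$,
$$
(x-\cos\theta)\sum_{-m<k\le m}U_{m-1-|k|}(x)\,e^{ik\theta}=T_m(x)-\cos m\theta.\tag{4}
$$

To see this, put $a_k=U_{m-1-|k|}(x)$ for $|k|\le m$ and $a_k=0$ otherwise. Note that $a_{\pm m}=U_{-1}=0$. The coefficient of $e^{ik\theta}$ on the left of (4) is
$$
xa_k-\tfrac12(a_{k-1}+a_{k+1}).
$$
By (1), this is $T_m(x)$ for $k=0$ and $0$ for $0<|k|<m$. It is $-\frac12U_0=-\frac12$ for $|k|=m$, and $0$ for $|k|>m$. These are the coefficients on the right of (4).

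**Step 2: average it.** Let $\beta$ be any complex number, and put $\theta_j=2\pi(j+\beta)/m$. Then $\cos m\theta_j=\cos2\pi\beta$ for every $j$. Summing a finite geometric series gives
$$
\frac1m\sum_{j=0}^{m-1}\zeta^{rj}e^{ik\theta_j}=
\begin{cases}e^{2\pi i\beta k/m}&\text{if }k\equiv-\ell\pmod m,\\ 0&\text{otherwise.}\end{cases}
$$

Regard $x$ as an indeterminate. Set $\theta=\theta_j$ in (4), multiply by $\zeta^{rj}/(x-\cos\theta_j)$, and average over $j$. In the range $-m<k\le m$, only $k=-\ell$ and $k=m-\ell$ survive. Dividing by the nonzero polynomial $T_m(x)-\cos2\pi\beta$, we obtain the identity of rational functions
$$
\frac1m\sum_{j=0}^{m-1}\frac{\zeta^{rj}}{x-\cos\theta_j}
=e^{-2\pi i\beta\ell/m}\,\frac{U_{m-\ell-1}(x)+e^{2\pi i\beta}U_{\ell-1}(x)}{T_m(x)-\cos2\pi\beta}.\tag{5}
$$

**Step 3: expand in $s$.** Put $x=1-2s$ and $\sigma_j=\sin^2(\theta_j/2)$, so that $x-\cos\theta_j=2(\sigma_j-s)$. If $\sigma_j\ne0$, then
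$$
\frac{2}{x-\cos\theta_j}=\frac1{\sigma_j-s}=\sum_{n\ge0}s^n\csc^{2n+2}\frac{\pi(j+\beta)}m .
$$
These finitely many series converge absolutely and uniformly on any disc $|s|\le\rho$ with $\rho<\min\{|\sigma_j|:\sigma_j\neq0\}$. Hence so does any linear combination of them.

If $\beta\notin\mathbb Z$, no $\sigma_j$ vanishes. Twice the left side of (5) is then $f_{m,r}(s,\beta)$, which proves (2).

If $\beta=0$, only $\sigma_0$ vanishes. Twice the left side of (5) is then $-\frac1{ms}+f_{m,r}(s)$, which proves (3).

The right sides of (2) and (3) are rational, so they are the required meromorphic continuations. ∎

## 3. Comparison with other proofs

**The original proof.** The argument in [JKS, §§2–4] has the following steps:

1. Construct the twisted heat kernel as an infinite sum of $I$-Bessel functions.
2. Identify it with its spectral expansion, using uniqueness of the heat kernel.
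3. Take the Laplace transform term by term, using a Bessel estimate and a tabulated integral.
4. Sum a two-sided geometric series in $s+1-\sqrt{s^2+2s}$.
5. Convert the result to Chebyshev polynomials and continue it analytically.
6. Let $\beta\downarrow0$ to reach the unshifted case.
7. Expand at $s=0$.

Our Steps 1 and 2 replace the first six of these.

**Elementary alternatives.** The standard methods for the special cases can also be adapted to prove (5), so they are the more demanding comparison. Each needs work that Section 2 avoids.

- *Partial fractions.* One finds the zeros of $T_m(x)-\cos2\pi\beta$ and their multiplicities, compares degrees, and evaluates the residues with a further trigonometric identity. When $2\beta\in\mathbb Z$ and $m\ge3$, the denominator has double zeros. So the cases $\beta=0$ and $\beta=\frac12$ need a separate computation or a limit.
- *The Poisson kernel.* One substitutes $x=\frac12(q+q^{-1})$ with $|q|<1$ and expands $1/(x-\cos\theta)$ in an infinite Fourier series. After averaging as in Step 2, one must still sum two infinite series, combine them, and convert from $q$ back to polynomials in $x$.
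- *Matrix inversion.* One shows that both sides of (5), suitably normalized, solve the same cyclic tridiagonal system. This means checking the twisted boundary rows as well as the interior rows, and proving uniqueness. The right side must be known in advance or found by solving the boundary equations.

Our proof needs no residues, auxiliary variable $q$, uniqueness argument or limit in $\beta$. It also derives the formula and explains its shape. The denominator is the right side of (4), which takes the same value at all the angles $\theta_j$. The numerator has two terms because $2m$ consecutive integers meet each residue class modulo $m$ twice.

## 4. The second main theorem of [JKS]

The formula for secant sums of double argument in [JKS, §5] also follows from (5), by expanding at $x=0$ instead of $x=1$. Steps 1 and 2 hold for all $m\ge1$, so we allow $m=1$ here.

Suppose that $\beta\notin\pm\frac m4+\mathbb Z$. For real $\beta$ this is the hypothesis made in [JKS], and it says that no $\cos\theta_j$ vanishes. Define
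$$
\tilde S_{m,r}(\beta,n)=\frac1m\sum_{j=0}^{m-1}\zeta^{rj}\sec^n\theta_j .
$$
For $|x|<\min_j|\cos\theta_j|$ we have $1/(x-\cos\theta_j)=-\sum_{n\ge0}x^n\sec^{n+1}\theta_j$. Hence (5) becomes
$$
-\sum_{n\ge0}\tilde S_{m,r}(\beta,n+1)\,x^n
=e^{-2\pi i\beta\ell/m}\,\frac{U_{m-\ell-1}(x)+e^{2\pi i\beta}U_{\ell-1}(x)}{T_m(x)-\cos2\pi\beta},
$$
which is their generating function.

To obtain the accompanying recurrence, put $c_n=-e^{2\pi i\beta\ell/m}\tilde S_{m,r}(\beta,n+1)$. Let $t_p(k)$ and $u_p(k)$ be the coefficients of $x^k$ in $T_p$ and $U_p$. Clearing the denominator and comparing coefficients gives
$$
\sum_{j=0}^n t_m(n-j)\,c_j-c_n\cos2\pi\beta=u_{m-\ell-1}(n)+e^{2\pi i\beta}u_{\ell-1}(n).
$$

The arXiv version of [JKS] prints this recurrence with an extra factor $\binom nj$, which should be omitted. For example, $m=3$ and $r=\beta=0$ give $(c_0,c_1,c_2)=(1,-3,5)$. At $n=2$ the recurrence above reads $9-5=4$, whereas the extra factor would make the left side $13$.
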